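\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Mat}{{\mathcal Mat}}
\newcommand{\Qsym}{{\mathcal{QS}ym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smith normal form for the quasisymmetric function of matroids]
{The Smith normal form of the map from matroids to quasisymmetric functions}
\author{Claude}
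\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Jia and Reiner attached a quasisymmetric function $F(M)$ to each
matroid $M$, and proved that the map $F$ is surjective over the rationals.
This paper settles what happens over the integers and in positive
characteristic. It determines
\begin{enumerate}
\item[$\bullet$] the Smith normal form of $F$, and hence its cokernel, in
every degree and every rank, through one explicit generating function for
each prime,
\item[$\bullet$] the image of $F$ over every field, by linear equations and
a rational Hilbert series, and
\item[$\bullet$] the ring structure of the integral image, which is a
polynomial ring.
\end{enumerate}
The proofs compare two integral forms of the free associative algebra on two
letters, both generated by divided powers.
\end{abstract}

\maketitle
\tableofcontents

\section{The cokernel and its generating function}
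\label{statement-section}

Let $M$ be a matroid on a finite set $E$, and let $\PP:=\{1,2,\ldots\}$.
The quasisymmetric function of Billera, Jia and Reiner \cite{BJR} is
$$
F(M):=\sum_f \prod_{e\in E}x_{f(e)},
$$
summed over those $f:E\to\PP$ for which exactly one base of $M$ has least
total weight. It defines a Hopf morphism $F:\Mat\to\Qsym$ over $\ZZ$, where
$\Mat$ has the isomorphism classes of matroids as a basis
\cite[Theorem 3.1]{BJR}. By \cite[Theorems 10.1 and 10.2]{BJR}, this map is
surjective in degree $n$ over any field in which $n!$ is invertible. Over
$\ZZ$ it already fails to be surjective in degree $2$. Our aim is to compute
its cokernel.

A basis due to Luoto lets one do this rank by rank. A word $w=w_1\cdots w_n$
in the letters $a,b$ has \emph{bidegree} $(r,m)$ if it contains $r$ letters
$a$ and $m$ letters $b$. Its \emph{runs} are the maximal intervals of
$[n]:=\{1,\ldots,n\}$ on which it is constant, and $w!$ denotes the product
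of the factorials of their lengths. Call $w$ \emph{loopless} if it does not
begin with $b$. Let
$$
N_w:=\sum_f x_{f(1)}\cdots x_{f(n)},
$$
summed over all $f:[n]\to\PP$ with the following property: whenever $i$ lies
in one run and $j$ in the next, $f(i)<f(j)$ if $w_i=a$, and $f(i)\le f(j)$
if $w_i=b$.

The $N_w$ with $w$ loopless form a $\ZZ$-basis of $\Qsym$
\cite[Theorem 3.4]{Luoto}. Write $\Qsym_{r,m}$ for the span of those of
bidegree $(r,m)$. If $M$ is loopless of rank $r$ on $r+m$ elements, then
$F(M)\in\Qsym_{r,m}$ \cite[Theorem 5.2]{Luoto}. Turning loops into isthmuses
does not change $F(M)$. Hence $F(\Mat)$ is a direct sum of sublattices
$F(\Mat)_{r,m}\subseteq\Qsym_{r,m}$, each of finite index.

\begin{defn}
Fix a prime $p$, and let $v$ be the $p$-adic valuation. Define
$$
S_p(x,y,q):=\sum_{r,m\ge0}x^ry^m\sum_d q^{v(d)},
$$
where $d$ runs through all diagonal entries, including those equal to $1$, of
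the Smith normal form of the inclusion $F(\Mat)_{r,m}\subseteq\Qsym_{r,m}$.
\end{defn}

For $k\ge1$, the coefficient of $x^ry^mq^k$ is the number of summands
$\ZZ/p^k\ZZ$ in the cokernel in bidegree $(r,m)$. For $k=0$ it is the rank of
$F$ modulo $p$ in that bidegree. The following main result therefore
determines the cokernel completely.

\begin{theorem}
\label{main-theorem}
Let $\Theta(t):=\sum_{n\ge0}q^{v(n!)}t^n$. For $j\ge1$ let
$$
\beta_j:=\frac{1-y^{p^j}}{1-y}\,\Theta\bigl(q^jxy^{p^j-1}\bigr),
\qquad
\beta_{1-j}:=\frac{1-x^{p^j}}{1-x}\,\Theta\bigl(q^jyx^{p^j-1}\bigr).
$$
Then for every prime $p$,
$$
S_p(x,y,q)=\frac{1-y}{K},
\qquad\text{where}\qquad
K:=1-x+\sum_{j\in\ZZ}\frac{\beta_{j+1}^{-1}-\beta_j^{-1}}{1-q^jx/y}.
$$
\end{theorem}

Write $\kappa_j$ for the $j^{th}$ summand in $K$. It lies in $\ZZ[q][[x,y]]$
and has no terms of total degree less than $p^{|j|}$ in $x,y$ (see
Section~\ref{one-slope-section}). So each bidegree involves only finitely
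many summands.

\begin{example}
\label{small-example}
For $p=2$ one finds
\begin{align*}
1-K={}&x+y+(q-1)(xy-x^2y-xy^2)\\
&+(q^2-1)(x^3y+xy^3)+(q^3-q^2+q-1)x^2y^2+\cdots,
\end{align*}
and the coefficient of $x^2y^2$ in $S_2$ is $2+q^3$. This can be checked
directly. By Proposition~\ref{duality-prop} below, $F(\Mat)_{2,2}$ has the
basis
$$
6N_{aabb},\qquad 5N_{aabb}+4N_{abab},\qquad 3N_{aabb}+6N_{abab}+3N_{abba},
$$
whose matrix has Smith normal form $(1,3,24)$. For $n=r+m\le6$, the theorem
gives the following invariant factors greater than $1$.
\begin{center}
\footnotesize
\begin{tabular}{c|c|c|c|c|c}
$n$ & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=5$\\ \hline
2 & 2 &&&&\\
3 & 3 & 6 &&&\\
4 & 4 & $3,24$ & $2,12$ &&\\
5 & 5 & $2,12,60$ & $3,6,12,120$ & $2,60$ &\\
6 & 6 & $120,360$ & $2,6,12,12,12,180,720$ & $3,6,12,24,120,360$ & $2,6,60$
\end{tabular}
\end{center}
\end{example}

The surjectivity proof in \cite{BJR}, later shortened in
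\cite[\S7.4]{Luoto}, expands the functions of certain Schubert matroids
triangularly, with products of binomial coefficients on the diagonal.
Derksen and Fink \cite{DF} showed that Schubert matroids generate all
matroids over $\ZZ$ modulo valuative relations. Penaguiao and Rehberg
\cite{PR} combine these results to describe the kernel and image of $F$ in
characteristic zero.

The same results readily yield the \emph{order} of the cokernel (see
Section~\ref{order-section}), but the diagonal entries do not give its
structure. In Example~\ref{small-example} they are $6,4,3$, which suggests
both the wrong group and the wrong rank modulo $2$. To our knowledge, neither
the group nor the ranks modulo $p$ have been determined before.

The proof of Theorem~\ref{main-theorem} has three steps.

\medskip
\noindent\emph{Step 1.} Dualize the problem, so that it concerns two subrings
$D\subseteq U$ of a free associative algebra (Section~\ref{words-section}).

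\medskip
\noindent\emph{Step 2.} Show that the index of $D$ in $U$ is the one
predicted by $1/K$ (Section~\ref{order-section}).

\medskip
\noindent\emph{Step 3.} After localizing at $p$, find a basis $\{\xi_i\}$ of
$U$ and exponents $d_i$, enumerated by $1/K$, with $p^{d_i}\xi_i\in D$
(Section~\ref{smith-section}). This uses a dimension bound, whose proof is
postponed to the Appendix. By Step 2, the $p^{d_i}\xi_i$ then form a basis
of $D$.

\section{Words and divided powers}
\label{words-section}

Let $T:=\QQ\langle a,b\rangle$, with the bilinear form
$\langle\cdot,\cdot\rangle$ for which the words are orthonormal. For a
bigraded lattice $L\subseteq T$ of full rank, put
$L^\vee:=\{f\in T:\langle L,f\rangle\subseteq\ZZ\}$.

An ordering $e_1,\ldots,e_n$ of the ground set of $M$ determines a word. Its
$i^{th}$ letter is $b$ if $e_i$ lies in the closure of
$\{e_1,\ldots,e_{i-1}\}$, and is $a$ otherwise. The sum of these words over
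all orderings is Derksen's invariant $G(M)\in T$ \cite{Derksen}. Let $\Lambda$
be the $\ZZ$-span of all the $G(M)$. Derksen showed that $G$ specializes to
$F$. The form needed here comes from the argument of \cite[Lemma 5.1]{Luoto}.

\begin{proposition}
\label{embedding-prop}
The embedding $\Qsym\to T$ that sends $N_w$ to $w!\cdot w$, for loopless $w$,
sends $F(M)$ to $G(M)$ for every loopless matroid $M$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.2]{BJR}, $F(M)$ is the sum over all bases $B$ of the
$P$-partition enumerators of labelled posets $P_B$ on $E$. Here $e<e'$ in
$P_B$ when $e\in B$, $e'\notin B$ and $B-e+e'$ is a base, and one may give
$B$ the largest labels. Each ordering of $E$ is a linear extension of exactly
one $P_B$, namely that of the greedy base, which occupies the positions of
the letter $a$.

Since $B$ and $E\setminus B$ are antichains, permuting a linear extension
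within the runs of its word $w$ gives another linear extension with word $w$.
So the orderings with word $w$ fall into classes of size $w!$. Each class is
the set of linear extensions of a labelled ordinal sum of antichains with
enumerator $N_w$. Hence $F(M)=\sum_w \langle w,G(M)\rangle N_w/w!$, and only
loopless words occur.
\end{proof}

From now on $\Qsym$ is regarded as a subgroup of $T$ by this embedding.

\begin{defn}
Let $D$ be the $\ZZ$-span of the elements $w/w!$, that is, the subring of $T$
generated by all $a^n/n!$ and $b^n/n!$. Define $u_{r,m}\in T$ by
$$
\frac{(sa+b)^n}{n!}=\sum_{r+m=n}u_{r,m}s^r,
$$
where $s$ is a central variable. Let $U\supseteq D$ be the subring generated
by all $u_{r,m}$.
\end{defn}

Note that $\langle u_{r,m},G(M)\rangle$ is $1$ if $M$ has rank $r$ and $r+m$
elements, and is $0$ otherwise. Cutting orderings of $E$ into consecutive
pieces shows more generally that
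\begin{equation}
\label{flag-count}
\langle u_{r_1,m_1}\cdots u_{r_t,m_t},\,G(M)\rangle
\end{equation}
is the number of flags $\emptyset=E_0\subseteq\cdots\subseteq E_t=E$ in which
each minor $(M|_{E_i})/E_{i-1}$ has rank $r_i$ and $r_i+m_i$ elements. In
particular, $\Lambda\subseteq U^\vee$.

The next lemma will be used again in the Appendix.

\begin{lemma}
\label{straightening}
Let $R$ be a ring. Let $h_e(s)=\sum_{i=0}^{n_e}h_{e,i}s^i$, with $n_e\ge1$,
be a family of polynomials in $R[s]$ such that each product $h_eh_f$ is an
integer multiple of a member of the family. Then the subring generated by the
$h_{e,i}$ is spanned by the products
$$
h_{e_1,i_1}\cdots h_{e_t,i_t}\qquad(t\ge0)
$$
in which $i_k<n_{e_k}$ for all $k<t$, and $i_k>0$ for all $k>1$.
\end{lemma}

\begin{proof}
Any other product has adjacent factors $h_{e,i}h_{f,i'}$ with $i=n_e$ or
$i'=0$. In the coefficient of $s^{i+i'}$ in $h_eh_f$, this is the term with
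the largest $i$. It can therefore be replaced by an integer multiple of a
single coefficient, minus products $h_{e,l}h_{f,i+i'-l}$ with $l<i$. Now
induct on $t$, and for fixed $t$ on the lexicographic order of
$(i_1,\ldots,i_t)$.
\end{proof}

Cut a word $\sigma$ into \emph{blocks}
$a^{r_1}b^{m_1},\ldots,a^{r_t}b^{m_t}$ in the middle of each occurrence of
$ba$, and put $u_\sigma:=u_{r_1,m_1}\cdots u_{r_t,m_t}$. Thus $u_\sigma$ is
the sum of the words obtained by rearranging $\sigma$ within its blocks,
divided by $\prod_i(r_i+m_i)!$.

Let $M_\sigma$ be the Schubert matroid on $[n]$ built by reading $\sigma$
from left to right. Each $a$ adds an isthmus, and each $b$ adds a generic
element that does not raise the rank. The next result is essentially that of
Derksen and Fink \cite[\S\S5--6]{DF}; we include a short proof.

\begin{proposition}
\label{duality-prop}
The $u_\sigma$ form a basis of $U$, and the $G(M_\sigma)$ form a basis of
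$U^\vee$. Consequently $\Lambda=U^\vee$.
\end{proposition}

\begin{proof}
Lemma~\ref{straightening}, applied to $(sa+b)^n/n!$ for $n\ge1$, shows that
the $u_\sigma$ span $U$. It remains to see that the integer matrix
$\langle u_\tau,G(M_\sigma)\rangle$ is unitriangular.

Write $\sigma(k)$ for the number of letters $a$ among the first $k$ letters
of $\sigma$. Induction on $n$ gives the rank function of $M_\sigma$:
$$
\rank(X)=\min_{0\le k\le n}\bigl(\sigma(k)+|X\setminus[k]|\bigr)
\ \ge\ \sigma(|X|).
$$
So a word $w$ occurring in both $G(M_\sigma)$ and $u_\tau$ satisfies
$\sigma(k)\le w(k)\le\tau(k)$ for all $k$. This proves triangularity.

For the diagonal, suppose that $\sigma_l\sigma_{l+1}=ba$ and $|X|=l$. Every
term of the minimum with $k\ne l$ exceeds $\sigma(l)$. Hence
$\rank(X)=\sigma(l)$ holds exactly when $X=[l]$, and
$\langle u_\sigma,G(M_\sigma)\rangle$ counts a single flag.
\end{proof}

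To remove the loops, let $\lambda:T\to T$ be the linear map that sends a word
of length $n$ to the sum of its $n+1$ insertions of the letter $b$. Adding a
loop to $M$ changes $G(M)$ into $\lambda G(M)$.

\begin{proposition}
\label{loop-prop}
The map $\lambda$ is injective, and
$$
D^\vee=\Qsym\oplus\lambda D^\vee,\qquad
\Lambda=F(\Mat)\oplus\lambda\Lambda.
$$
\end{proposition}

\begin{proof}
The lattice $D^\vee$ has the basis $\{w!\cdot w\}$. Consider
$\lambda(w!\cdot w)$, and write $w'$ for the result of an insertion. The
$l+1$ insertions that lengthen a given run $b^l$ together contribute
$w'!\cdot w'$. Any other insertion replaces a run $a^{i+j}$ by $a^iba^j$, and
contributes $\binom{i+j}{i}w'!\cdot w'$.

Thus $\lambda(w!\cdot w)$ equals $(bw)!\cdot bw$ plus an integer combination
of basis elements having fewer initial letters $b$ than $bw$. This
unitriangularity gives the injectivity and the first decomposition. Every
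matroid is loopless or has a loop, so $\Lambda=F(\Mat)+\lambda\Lambda$ by
Proposition~\ref{embedding-prop}. The sum is direct because
$\Lambda=U^\vee\subseteq D^\vee$.
\end{proof}

Define $H(x,y,q)$ in the same way as $S_p$, using the inclusions
$D_{r,m}\subseteq U_{r,m}$. The dual inclusions
$\Lambda_{r,m}\subseteq D^\vee_{r,m}$ have the same Smith normal forms. So
Proposition~\ref{loop-prop} gives $H=S_p+yH$, that is,
\begin{equation}
\label{reduction}
S_p=(1-y)H.
\end{equation}
Step 1 is now done, and it remains to prove that $H=1/K$.

\section{Order and exponent}
\label{order-section}

Two coarse features of the cokernel can be read off at once. In an expansion
$\sum_w c_wN_w$ in Luoto's basis, we always set $c_w:=0$ when $w$ begins
with $b$.

\begin{corollary}
An element $\sum_w c_wN_w$ of $\Qsym$ lies in $F(\Mat)$ if and only if, for
each word $\sigma$ with blocks $a^{r_i}b^{m_i}$,
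$$
\sum_w w!\,c_w\equiv0 \pmod{\textstyle\prod_i(r_i+m_i)!},
$$
where $w$ runs through the rearrangements of $\sigma$ within its blocks. The
cokernel of $F$ in degree $n$ has exponent exactly $n!$.
\end{corollary}

\begin{proof}
The congruences restate the equality $F(\Mat)=\Qsym\cap U^\vee$, which
follows from Propositions~\ref{duality-prop} and~\ref{loop-prop}. In degree
$n$ every modulus divides $n!$. For $cN_{abab\cdots}$, the congruence with a
single block forces $n!$ to divide $c$.
\end{proof}

For the order, put
$$
\Gamma:=\sum_{r,m\ge1}\bigl(v(r+m)-v(r+m-1)\bigr)x^ry^m.
$$

\begin{lemma}
\label{index-lemma}
One has
$$
\sum_{r,m\ge0}v\bigl([U_{r,m}:D_{r,m}]\bigr)x^ry^m
=\frac{\Gamma}{(1-x-y)^2}.
$$
\end{lemma}

\begin{proof}
The lexicographically first word in $u_\sigma$ is $\sigma$, and
$\sigma!=\prod_i r_i!\,m_i!$. So the index is the product of
$\binom{r_i+m_i}{r_i}$ over all blocks of all words of bidegree
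$(r,m)$.\footnote{These are the binomial coefficients of
\cite[Proposition 10.6]{BJR}.}

Only blocks $a^ib^j$ with $i,j\ge1$ contribute. Such a block is preceded by
an arbitrary word not ending in $a$, and followed by an arbitrary word not
beginning with $b$. The left side therefore equals
$$
\frac{1-x}{1-x-y}\cdot
\sum_{i,j\ge1}v\left(\binom{i+j}{i}\right)x^iy^j
\cdot\frac{1-y}{1-x-y}.
$$
The numerator is $\Gamma$, since for $i,j\ge1$ and $n=i+j$,
$$
\binom ni\binom{n-2}{i-1}=\frac n{n-1}\binom{n-1}{i}\binom{n-1}{i-1}.
$$
\end{proof}

\begin{lemma}
\label{K-lemma}
At $q=1$ one has $K=1-x-y$ and $\partial K/\partial q=-\Gamma$.
\end{lemma}

\begin{proof}
In any fixed total degree, $\beta_j^{-1}$ agrees with $1-y$ for $j\gg0$ and
with $1-x$ for $j\ll0$. Hence $\sum_j(\beta_{j+1}^{-1}-\beta_j^{-1})=x-y$,
independently of $q$. This gives the first assertion. It also shows that the
derivatives of the numerators in $K$ cancel at $q=1$, leaving
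$$
\left.\frac{\partial K}{\partial q}\right|_{q=1}
=\frac{xy}{(x-y)^2}\sum_{j\in\ZZ}
j\bigl(\beta_{j+1}^{-1}-\beta_j^{-1}\bigr)\Big|_{q=1}.
$$
At $q=1$ one has $\Theta(t)=1/(1-t)$. By partial summation, the terms with
$j>0$ add up to
$$
\sum_{j\ge1}\bigl(1-y-\beta_j^{-1}\bigr)
=(x-y)(1-y)\sum_{j\ge1}\frac{y^{p^j-1}}{1-y^{p^j}}=(x-y)\,\nu(y),
$$
where $\nu(y):=\sum_{n\ge2}(v(n)-v(n-1))y^{n-1}$. By symmetry, the terms with
$j<0$ add up to $(y-x)\nu(x)$. The derivative is thus
$-xy\,(\nu(x)-\nu(y))/(x-y)=-\Gamma$.
\end{proof}

These two lemmas make up Step 2.

\section{Smith normal form}
\label{smith-section}

In this section $D$ and $U$ are localized at $p$, and bars denote reduction
modulo $p$. For $k\ge0$ put
$$
g_k(s):=\frac{(sa+b)^{p^k}}{p^{(p^k-1)/(p-1)}}=\sum_{r=0}^{p^k}g_{k,r}s^r.
$$
If $n=\sum_k e_kp^k$ in base $p$, then Legendre's formula for $v(n!)$ shows
that $(sa+b)^n/n!$ is a unit multiple of $\prod_k g_k(s)^{e_k}$. So the
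$g_{k,r}$ generate $U$, and those with $r=0$ or $r=p^k$ generate $D$.
Moreover,
\begin{equation}
\label{g-relations}
g_k(s)g_l(s)=g_l(s)g_k(s),\qquad g_k(s)^p=p\,g_{k+1}(s).
\end{equation}

\subsection{A concave bound for denominators}

For real $r\in[0,p^k]$ define
$$
\delta_k(r):=\sum_{i=0}^{k-1}\min(r,\ p^i,\ p^k-r).
$$
This function is concave, and symmetric under $r\mapsto p^k-r$. Among
integers $r$, it vanishes exactly at $0$ and $p^k$.

\begin{lemma}
\label{denominator-lemma}
The element $p^{\delta_k(r)}g_{k,r}$ lies in $D$.
\end{lemma}

\begin{proof}
This is clear for $r=0$ and $r=p^k$, and so for $k=0$. Assume it for $k$, and
let $0<r<p^{k+1}$. By \eqref{g-relations}, $p\,g_{k+1,r}$ is a sum of
products $g_{k,r_1}\cdots g_{k,r_p}$ with $\sum_i r_i=r$. By concavity,
$$
1+\sum_i\delta_k(r_i)\ \le\ 1+p\,\delta_k(r/p)\ =\ \delta_{k+1}(r),
$$
which proves the assertion for $k+1$.
\end{proof}

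We next locate the breakpoints of $\delta_k$. For $j\ge1$ let
$$
\rho_k(j):=\lfloor p^{k-j}\rfloor,\qquad \rho_k(1-j):=p^k-\rho_k(j).
$$
The integers $\rho_k(j)$ decrease weakly from $p^k$ to $0$ as $j$ runs
through $\ZZ$. Put $I_k(j):=[\rho_k(j+1),\rho_k(j)]$. This interval is a
single point if $|j|>k$.

For $1\le j\le k$, exactly the $j$ summands of $\delta_k$ with $i\ge k-j$ are
increasing on $I_k(j)$, and the others are constant there. All summands are
constant on $I_k(0)$. By symmetry, $\delta_k$ has slope $j$ on $I_k(j)$ for
every $j\in\ZZ$. Hence
\begin{equation}
\label{maximizers}
\delta_k(r)-jr\ \text{ attains its maximum on $[0,p^k]$ exactly on }I_k(j).
\end{equation}

Assign to $g_{k,r}$ the \emph{weight} $x^ry^{p^k-r}q^{\delta_k(r)}$, and let
$\mu_{k,j}$ be the weight of $g_{k,\rho_k(j)}$. For $j\ge1$ one has
$\mu_{k,j}=y^{p^k}$ if $k<j$, while
$$
\mu_{j+i,j}=q^{(p^i-1)/(p-1)}\bigl(q^jxy^{p^j-1}\bigr)^{p^i}
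\qquad\text{for }i\ge0.
$$
Legendre's formula and symmetry now give, for all $j\in\ZZ$,
\begin{equation}
\label{beta-product}
\beta_j=\prod_{k\ge0}\bigl(1+\mu_{k,j}+\cdots+\mu_{k,j}^{p-1}\bigr).
\end{equation}

\subsection{Passing to initial forms}

We will replace the relations \eqref{g-relations} by their initial forms with
respect to the $\delta_k$, as one does in a toric degeneration along a
regular subdivision \cite[Chapter 8]{Sturmfels}. The following bound, proved
in the Appendix, shows that these initial forms suffice. For an
$\NN^3$-graded algebra $R$, write $\Hilb(R):=\sum\dim R_{r,m,d}\,x^ry^mq^d$.

\begin{proposition}
\label{bound-prop}
Let $R$ be an $\NN^3$-graded $\FF_p$-algebra generated by elements
$\gamma_{k,r}$ of degree $(r,p^k-r,\delta_k(r))$, where $k\ge0$ and
$0\le r\le p^k$. Suppose that for each $j\in\ZZ$ the polynomials
$$
\gamma_k^{(j)}(s):=\sum_{r\in I_k(j)\cap\ZZ}\gamma_{k,r}\,s^{r-\rho_k(j+1)}
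\qquad(k\ge0)
$$
commute with each other and have $p^{th}$ power zero. Then
$\Hilb(R)\le1/K$ coefficientwise.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Say that a product $g_{k_1,r_1}\cdots g_{k_t,r_t}$ has \emph{cost}
$\sum_i\delta_{k_i}(r_i)$. Let $U^{\le d}$ be the span of the products of
cost at most $d$. This filtration of $U$ is multiplicative and exhaustive,
and $p^dU^{\le d}\subseteq D$ by Lemma~\ref{denominator-lemma}. Let
$\overline U^{\le d}$ be the image of $U^{\le d}$ in $\overline U$. The
algebra
$$
R:=\bigoplus_{d\ge0}\overline U^{\le d}/\overline U^{\le d-1}
$$
is generated by the classes $\gamma_{k,r}$ of the $g_{k,r}$, taken in the
summand $d=\delta_k(r)$.

Fix $j$, and consider the coefficient of $s^n$ in
$g_{k_1}(s)\cdots g_{k_t}(s)$. Each of its terms
$g_{k_1,r_1}\cdots g_{k_t,r_t}$ has cost at most
$$
d:=jn+\sum_i\max_r\bigl(\delta_{k_i}(r)-jr\bigr).
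$$
By \eqref{maximizers}, equality holds exactly when $r_i\in I_{k_i}(j)$ for
all $i$. The class of this coefficient in
$\overline U^{\le d}/\overline U^{\le d-1}$ is therefore the coefficient of
$s^{n-\sum_i\rho_{k_i}(j+1)}$ in
$\gamma^{(j)}_{k_1}(s)\cdots\gamma^{(j)}_{k_t}(s)$. Since $d$ does not depend
on the order of the factors, \eqref{g-relations} shows that $R$ satisfies the
hypotheses of Proposition~\ref{bound-prop}.

Thus $\Hilb(R)\le1/K$. At $q=1$ the left side is $1/(1-x-y)$ by
Proposition~\ref{duality-prop}, and so is the right side by
Lemma~\ref{K-lemma}. It follows that
\begin{equation}
\label{hilbert-equality}
\Hilb(R)=1/K.
\end{equation}

Now fix $(r,m)$. Choose a homogeneous basis of $\bigoplus_d R_{r,m,d}$, with
third degrees $d_i$, and lift it to elements $\xi_i\in U^{\le d_i}_{r,m}$. By
Nakayama's lemma, the $\xi_i$ form a basis of $U_{r,m}$. The $p^{d_i}\xi_i$
span a sublattice of $D_{r,m}$ whose index in $U_{r,m}$ is $p^{\sum d_i}$. By
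\eqref{hilbert-equality} and Lemma~\ref{K-lemma}, $\sum_i d_i$ is the
coefficient of $x^ry^m$ in
$$
\left.\frac{\partial}{\partial q}\frac1K\right|_{q=1}
=\frac{\Gamma}{(1-x-y)^2}.
$$
By Lemma~\ref{index-lemma}, this sublattice has the same index as $D_{r,m}$,
and so equals $D_{r,m}$. Hence the $p^{d_i}$ are the $p$-parts of the
invariant factors. This says that $H=1/K$, and \eqref{reduction} finishes
the proof.
\end{proof}

\section{Behavior in characteristic $p$}
\label{char-p-section}

Over a field of characteristic $p$, all of the equations for the image come
from the single identity $(sa+b)^p=0$.

\begin{theorem}
\label{char-p-theorem}
Let $\FF$ be a field of characteristic $p$, and let $V=\bigoplus_n V_n$ be
the span of all $F(M)$ in $\Qsym\otimes\FF$.
\begin{enumerate}
\item[(i)] An element $\sum_w c_wN_w$ lies in $V$ if and only if
$$
\sum_{w\text{ of bidegree }(r,p-r)}
\frac{(w'ww'')!}{w'!\;w''!}\;c_{w'ww''}=0
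$$
for all words $w',w''$ and all $r$ with $0<r<p$.
\item[(ii)] One has
$$
\sum_{n\ge0}(\dim V_n)\,t^n=
\frac{(1-t^p)^2}{1-(t+t^2+\cdots+t^{p-1})+(p-4)t^p+2t^{2p}}.
$$
\item[(iii)] The ratio $\dim V_n/2^{n-1}$ tends to zero exponentially fast.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to treat $\FF=\FF_p$. Let $J$ be the two-sided ideal of
$\overline D$ generated by the coefficients of $(sa+b)^p$. We claim that $J$
is the kernel of $\overline D\to\overline U$.

It is contained in the kernel by \eqref{g-relations}. The image of the map is
$\overline U^{\le0}$, whose Hilbert series is $1/K|_{q=0}$ by
\eqref{hilbert-equality}. So it suffices to bound the Hilbert series of
$\overline D/J$ by the same series.

Place $\overline D/J$ in third degree $0$. Let $\gamma_{k,r}$ be the class of
$g_{k,r}$ when $r\in\{0,p^k\}$, and let it be zero otherwise. Up to a power
of $s$, each $\gamma_k^{(j)}$ is then $0$ or $g_{k,0}$ when $j>0$, and is $0$
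or $g_{k,p^k}$ when $j<0$. For $j=0$ one has $\gamma_0^{(0)}=sa+b$, and
$\gamma_k^{(0)}=0$ for $k\ge1$. Thus Proposition~\ref{bound-prop} applies,
and the claim follows.

Dually, the image of $\Lambda=U^\vee$ in $D^\vee/pD^\vee$ is the annihilator
of $J$. By Proposition~\ref{loop-prop}, $V$ is the part of this annihilator
that lies in $\Qsym\otimes\FF_p$. Since $a^p=b^p=0$ in $\overline D$, the
ideal $J$ is spanned by the elements
$$
\frac{w'}{w'!}\Bigl(\sum_{w\text{ of bidegree }(r,p-r)}w\Bigr)
\frac{w''}{w''!}\qquad(0<r<p).
$$
Pairing these with $\sum_w c_w\,w!\cdot w$ gives (i).

The series in (ii) is $S_p(t,t,0)$. Put $\varphi(t):=(1-t)/(1-t^p)$. At $q=0$
one has $\beta_1^{-1}=\varphi(y)$ and $\beta_0^{-1}=\varphi(x)$. The
$\kappa_j$ with $j<0$ vanish there, and those with $j>0$ telescope to
$1-y-\varphi(y)$. Hence
$$
K|_{q=0}=2-x-y-\varphi(y)+y\,\frac{\varphi(y)-\varphi(x)}{y-x}.
$$
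At $x=y=t$ this becomes
$$
2-2t-\varphi(t)+t\varphi'(t)=1-2t+\sum_{i\ge1}(pi-1-pit)\,t^{pi}.
$$
Dividing $1-t$ by the left side gives (ii). The right side is positive on
$[0,1/2]$, so the rational function in (ii) has no pole there. Its
coefficients are nonnegative, so by Pringsheim's theorem its radius of
convergence exceeds $1/2$. This proves (iii).
\end{proof}

\begin{example}
For $n=1,\ldots,6$, the dimensions of $V_n$ are $1,1,3,4,8,14$ in
characteristic $2$, and $1,2,2,5,9,15$ in characteristic $3$. In
characteristic zero they are $1,2,4,8,16,32$.
\end{example}

\section{Multiplicative structure}

Hazewinkel \cite{Haz} proved that $\Qsym$ is a polynomial ring over $\ZZ$.
The subring spanned by matroids shares this property.

\begin{theorem}
The ring $F(\Mat)$ is a polynomial ring over $\ZZ$. For every prime $p$, its
image in $\Qsym\otimes\FF_p$ contains all $p^{th}$ powers.
\end{theorem}

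\begin{proof}
Give $T$ the shuffle product and the deconcatenation coproduct. Directly from
the definition, $G:\Mat\to T$ is a bialgebra map. Hence $\Lambda$ is a
connected graded commutative bialgebra. The embedding $\Qsym\subseteq T$ is
multiplicative as well, because the $F(M)$ for loopless $M$ span
$\Qsym\otimes\QQ$.

For each $t\ge1$, consider the map from $\Lambda$ to an integer polynomial
ring given by
$$
f\longmapsto\sum_{r_i,m_i\ge0}
\langle u_{r_1,m_1}\cdots u_{r_t,m_t},f\rangle
\prod_{i=1}^t y_i^{r_i}z_i^{m_i}.
$$
By \eqref{flag-count} it is a ring map, since a flag in a direct sum is a
pair of flags. As $\Lambda=U^\vee$, these maps are jointly injective, and
remain so modulo every prime. So $\Lambda\otimes\FF$ has no nonzero
nilpotents, for any prime field $\FF$.

By the Hopf--Borel theorem \cite[\S7]{MM}, a connected commutative evenly
graded Hopf algebra of finite type over a perfect field is a tensor product
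of algebras with one homogeneous generator. After doubling degrees, this
shows that $\Lambda\otimes\FF$ is a polynomial ring. Its number of generators
in each degree is determined by its Hilbert series, and so is independent of
$\FF$.

Writing $\Lambda_+$ for the part of positive degree, it follows that
$\Lambda_+/\Lambda_+^2$ is free abelian. Lifts of a homogeneous basis
generate $\Lambda$. They are algebraically independent, because they are so
over $\QQ$. In degree one we may choose the generators $a$ and $b$. Since
$\lambda$ is multiplication by $b$, Proposition~\ref{loop-prop} identifies
$F(\Mat)$ with the polynomial ring $\Lambda/\lambda\Lambda$.

For the second assertion, note that $D$ is closed under the coproduct that
makes $a,b$ primitive, and that $D^\vee$ is its dual bialgebra. The
coefficients of $(sa+b)^p$ are primitive in $\overline D$, so they annihilate
all $p^{th}$ powers in $D^\vee/pD^\vee$. The twice iterated coproduct of
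$f^p$ is a sum of terms $f_1^p\otimes f_2^p\otimes f_3^p$. Hence $f^p$
annihilates the ideal $J$ from the proof of Theorem~\ref{char-p-theorem}. For
$f\in\Qsym\otimes\FF_p$, this says that $f^p\in V$.
\end{proof}

The test for decompositions of matroid base polytopes in \cite[\S7]{BJR}
works modulo $\mathfrak m^2$, where $\mathfrak m$ is the part of $\Qsym$ of
positive degree. The cokernel there is a quotient of the group computed in
Theorem~\ref{main-theorem}, and we have not determined it.

\begin{question}
What are the invariant factors of the sublattice of
$\mathfrak m/\mathfrak m^2$ spanned by the connected matroids?
\end{question}

\section{Appendix: the dimension bound}

Here we prove Proposition~\ref{bound-prop}, by constructing a spanning set
for $R$. Each slope $j$ is first treated separately, and the pieces are then
glued together.

By a \emph{family} we mean an indexed collection of homogeneous elements of
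$R$, possibly zero, each with a specified degree $(r,m,d)$. One member is
$1$, all others have $r+m>0$, and there are finitely many for each value of
$r+m$. For a family $S$, let $\wt S$ be the sum of the weights $x^ry^mq^d$ of
its members. For a subalgebra $B$, let $BS$ be the span of all products of an
element of $B$ with a member of $S$.

\subsection{A single slope}
\label{one-slope-section}

Let $A_j$ be the subalgebra generated by all $\gamma_{k,r}$ with
$r\in I_k(j)$. Let $B_j$ be the subalgebra generated by all
$\gamma_{k,\rho_k(j)}$. Thus $B_{j+1}$ is generated by the bottom
coefficients of the polynomials $\gamma_k^{(j)}$, and $B_j$ by their top
coefficients. In particular, the generators of $B_j$ commute and have
$p^{th}$ power zero. By \eqref{beta-product}, $B_j$ is spanned by a family of
weight $\beta_j$.

\begin{lemma}
\label{slope-lemma}
Let $\alpha_j:=(\beta_j^{-1}+\kappa_j)^{-1}$. There are families $S',S''$
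with
$$
A_j=B_{j+1}S'=B_jS''\qquad\text{and}\qquad
\beta_{j+1}\wt S'=\beta_j\wt S''=\alpha_j.
$$
\end{lemma}

\begin{proof}
Put $\ell_k:=\rho_k(j)-\rho_k(j+1)$ and $X:=\{k:\ell_k>0\}$. For $k\notin X$,
the polynomial $\gamma_k^{(j)}$ is a constant, which is central in $A_j$ and
has $p^{th}$ power zero. Let $\mathcal Z$ be the family of monomials in these
constants with all exponents less than $p$, and put $\zeta:=\wt\mathcal Z$.

For each finitely supported $e:X\to\{0,\ldots,p-1\}$, let
$$
h_e(s):=\prod_{k\in X}\gamma_k^{(j)}(s)^{e_k}
=\sum_{i=0}^{n_e}h_{e,i}s^i,\qquad n_e:=\sum_{k\in X}e_k\ell_k.
$$
Since $\delta_k$ has slope $j$ on $I_k(j)$, the element $h_{e,i}$ is
homogeneous of weight $\omega_ez^i$, where
$$
z:=q^jx/y,\qquad \omega_e:=\prod_{k\in X}\mu_{k,j+1}^{e_k}.
$$
By \eqref{beta-product}, the families $\mathcal L:=\{h_{e,0}\}_e$ and
$\mathcal H:=\{h_{e,n_e}\}_e$ have weights $\beta_{j+1}/\zeta$ and
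$\beta_j/\zeta$.

Let $\mathcal W$ be the family of all finite ordered products of elements
$h_{e,i}$ with $0<i<n_e$. Then
$$
\frac1{\wt\mathcal W}
=1-\sum_{e\ne0}\omega_e\frac{z-z^{n_e}}{1-z}
=\sum_{e}\omega_e\frac{z^{n_e}-z}{1-z}
=\frac{\beta_j-z\beta_{j+1}}{\zeta(1-z)}.
$$
Consequently,
\begin{equation}
\label{alpha-equation}
\frac1{\zeta\,\wt\mathcal L\,\wt\mathcal W\,\wt\mathcal H}
=\frac{\beta_{j+1}^{-1}-z\beta_j^{-1}}{1-z}
=\beta_j^{-1}+\kappa_j.
\end{equation}

Each product $h_eh_f$ is $h_{e+f}$ or zero. So Lemma~\ref{straightening}
applies to the $h_e$ with $e\ne0$, and shows that $A_j$ is spanned by
$\mathcal Z\mathcal L\mathcal W\mathcal H$. It applies equally to the
reversed polynomials $s^{n_e}h_e(1/s)$, and shows that $A_j$ is spanned by
$\mathcal Z\mathcal H\mathcal W\mathcal L$. Since
$\mathcal Z\mathcal L\subseteq B_{j+1}$ and
$\mathcal Z\mathcal H\subseteq B_j$, one can take $S':=\mathcal W\mathcal H$
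and $S'':=\mathcal W\mathcal L$.
\end{proof}

The identity \eqref{alpha-equation} does not depend on $R$, and shows that
$\kappa_j\in\ZZ[q][[x,y]]$. Since $\mu_{k,j}=\mu_{k,j+1}$ for $k<|j|$, the
series $\kappa_j$ has no terms of total degree less than $p^{|j|}$. These are
the facts asserted after Theorem~\ref{main-theorem}.

\subsection{Gluing the slopes}

The next lemma is the easy half of the usual normal form for amalgamated free
products (cf.\ \cite{Cohn}).

\begin{lemma}
\label{gluing-lemma}
Let $A,A'$ be subalgebras of $R$ containing a subalgebra $B$. Suppose that
$A=BS$ and $A'=BS'$ for families $S,S'$. Then the subalgebra generated by $A$
and $A'$ equals $A'W$, for a family $W$ with
$$
\frac1{\wt S'\,\wt W}=\frac1{\wt S}+\frac1{\wt S'}-1.
$$
\end{lemma}

\begin{proof}
Call a product \emph{alternating} if its factors come alternately from
$S\setminus\{1\}$ and $S'\setminus\{1\}$. The empty product is allowed. Let
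$Y$ be the left $B$-span of the alternating products.

Each alternating product has the form $cw$, where $c\in S$ and $w$ is
alternating and does not begin with a factor from $S$. Then
$Acw\subseteq Aw=BSw\subseteq Y$. Thus $AY\subseteq Y$, and likewise
$A'Y\subseteq Y$. Since $1\in Y$, the space $Y$ is the whole subalgebra
generated by $A$ and $A'$.

Let $W$ consist of the alternating products that do not begin with a factor
from $S'$. Then $Y=BS'W=A'W$, and
$$
\wt W=\frac{\wt S}{1-(\wt S-1)(\wt S'-1)},
$$
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound-prop}]
Fix $L\ge0$. Put $R_{L+1}:=B_{L+1}$, and for $j\le L$ let $R_j$ be the
subalgebra generated by $A_j,\ldots,A_L$. We show by descending induction on
$j$ that $R_j=B_jS_j$ for a family $S_j$ with
\begin{equation}
\label{induction-claim}
\frac1{\beta_j\wt S_j}=\beta_j^{-1}+\kappa_j+\cdots+\kappa_L.
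\end{equation}
For $j=L+1$, take $S_j=\{1\}$.

For the inductive step, take $S',S''$ from Lemma~\ref{slope-lemma}. Apply
Lemma~\ref{gluing-lemma} to $R_{j+1}=B_{j+1}S_{j+1}$ and $A_j=B_{j+1}S'$.
This gives $R_j=A_jW=B_jS''W$. Dividing the formula of that lemma by
$\beta_{j+1}$ yields
$$
\frac1{\alpha_j\wt W}
=\bigl(\beta_{j+1}^{-1}+\kappa_{j+1}+\cdots+\kappa_L\bigr)
+\alpha_j^{-1}-\beta_{j+1}^{-1}.
$$
This is \eqref{induction-claim} for $S_j:=S''W$.

Since $B_{-L}$ is spanned by a family of weight $\beta_{-L}$, we obtain
$$
\Hilb(R_{-L})\le\Bigl(\beta_{-L}^{-1}+\sum_{|j|\le L}\kappa_j\Bigr)^{-1}.
$$
For $k\le L$, the intervals $I_k(j)$ with $|j|\le L$ cover $[0,p^k]$. Hence
$R_{-L}$ agrees with $R$ in all degrees with $r+m<p^{L+1}$. In the same
degrees, $\beta_{-L}^{-1}$ agrees with $1-x$ and the omitted $\kappa_j$
vanish, so the right side agrees with $1/K$. As $L$ was arbitrary,
$\Hilb(R)\le1/K$.
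\end{proof}

\end{document}
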